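\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Hb}{\overline{H}_{2}}

\begin{document}

\title{Homotopy on spatial graphs and the sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sphere theorem for spatial graphs up to edge (resp. vertex)-homotopy. A separating surface defines a class in the second homology of the reduced group, modulo tori, and this class vanishes for split spatial graphs. For every graph and any prescribed embeddings of the parts to be separated, we show that it has infinite order for all but finitely many homotopy classes. The exceptions cannot be removed: an embedding of three theta curves has the reduced group and the meridians of the trivial embedding, yet is non-splittable up to edge-homotopy. Thus Milnor's splitting criterion extends to spatial graphs up to a finite ambiguity, but not exactly.
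\end{abstract}

\maketitle

\section{Introduction}

All spaces and maps are piecewise linear, and all graphs are finite and have no isolated vertices. A {\it spatial embedding} of a graph $G$, or a {\it spatial graph}, is an embedding $f:G\to S^{3}$. It is {\it split} if some $2$-sphere in its complement has points of $f(G)$ on both sides. A link contained in $f(G)$ is a {\it constituent link} of $f$.

Taniyama \cite{T2} extended Milnor's link-homotopy \cite{M} to spatial graphs in two ways. {\it Edge-homotopy} is generated by ambient isotopies and crossing changes of an edge with itself. {\it Vertex-homotopy} also permits crossing changes between edges with a common vertex. For links, Milnor's reduced group decides whether a component can be split off up to link-homotopy. Fleming \cite{F} proved the corresponding theorem for the coarser {\it component-homotopy}, which permits all crossing changes within a connected component, and Kotorii and Mizusawa \cite{KM} extended the classification of Habegger and Lin \cite{HL} to that relation.

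Much less is known about Taniyama's relations, and Fleming introduced component-homotopy because they lacked an analogue of Milnor's theory. There are classifications for special graphs \cite{N1}, \cite{W}, and there are invariants obtained by summing invariants of constituent knots and links with suitable weights \cite{T1}, \cite{FN}, \cite{N2}. Using the Sato-Levine invariant in this way, Fleming and Nikkuni \cite{FN} found infinite families of spatial graphs which cannot be split by edge (resp. vertex)-homotopy although every constituent link is link-homotopically trivial. Such sums are available only when the graph carries balanced weights, and they give only necessary conditions for splitting.

The aim of this paper is to give a single obstruction to splitting which is defined for all spatial graphs, and to prove a converse. Our model is the sphere theorem. Together with Hopf's exact sequence, it says that $f$ is split if and only if a non-zero class in the second homology of the complement dies in the second homology of the fundamental group. We show that the analogous statement for the reduced group holds up to edge (resp. vertex)-homotopy, with finitely many exceptions once the parts are prescribed (Theorem \ref{main}). In particular our obstruction detects every spatial graph whose non-splittability is detected by the integer-valued invariants of \cite{FN}. We then show that exceptions do occur for edge-homotopy, and that even the whole reduced group with its meridians does not decide splittability (Theorem \ref{exotic}). The next section contains the definitions and the precise statements.

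\section{Definition of the invariant}

We treat the two relations together. Two edges are {\it related} if they are equal (resp. equal or adjacent), and {\it homotopy} means edge (resp. vertex)-homotopy. A {\it meridian} of an edge is any element of $\pi_{1}(S^{3}-f(G))$ conjugate to a small loop around that edge.

The {\it reduced group} $\pi(f)$ is the quotient of $\pi_{1}(S^{3}-f(G))$ by the relations $[\mu,\mu']=1$, where $\mu$ and $\mu'$ are meridians of related edges. Each such pair gives a homomorphism $\Z^{2}\to\pi(f)$, and hence a class in $H_{2}(\pi(f);\Z)$. Let $\Hb(f)$ be the quotient of $H_{2}(\pi(f);\Z)$ by these classes. They correspond to the Clifford tori of double points, whose role in link-homotopy is well known \cite{FT}, \cite{KT}.

For a locally constant function $\varphi:G\to\Z$, we define
\[
\beta_{\varphi}(f)\in\Hb(f)
\]
to be the image of $\sum_{\Gamma}\varphi(\Gamma)[\partial N(f(\Gamma))]$. Here $\Gamma$ runs over the connected components of $G$, and $N$ denotes a regular neighborhood.

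\begin{Proposition}\label{inv}
The group $\pi(f)$ with its meridians, the group $\Hb(f)$ and the classes $\beta_{\varphi}(f)$ are homotopy invariants of $f$, up to isomorphism.
\end{Proposition}

From now on $\varphi$ takes the distinct values $n_{1},\ldots,n_{m}$, where $m\ge 2$, and $G_{i}=\varphi^{-1}(n_{i})$. We call the subgraphs $G_{i}$ the {\it parts}. They need not be connected. The {\it split union} of embeddings of the parts is obtained by placing them in disjoint balls.

\begin{Theorem}\label{main}
Let $f_{i}$ be a spatial embedding of $G_{i}$ $(i=1,\ldots,m)$ and $f_{0}$ their split union. Let ${\mathcal E}$ be the set of homotopy classes of spatial embeddings $f$ of $G$ such that $f|_{G_{i}}$ is homotopic to $f_{i}$ for every $i$.
\begin{enumerate}
\item If $f$ is homotopic to $f_{0}$, then $\beta_{\varphi}(f)=0$.
\item There are only finitely many classes in ${\mathcal E}$ for which $\beta_{\varphi}$ has finite order.
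\item The number of classes in ${\mathcal E}$ with $\beta_{\varphi}=0$ has a bound which depends only on $G$ and $\varphi$.
\item Suppose that $f$ represents a class in ${\mathcal E}$ and $\beta_{\varphi}(f)$ has finite order. If a rational Vassiliev invariant is constant on the homotopy class of $f$ and on that of $f_{0}$, then its two values agree.
\end{enumerate}
\end{Theorem}

The integer-valued invariants of \cite{FN} satisfy the hypothesis of (4) whenever they are defined for $f$. The classes $\beta_{\varphi}(f)$ generate $\Hb(f)$ by Lemma \ref{hopf} below, and a constant function gives the zero class. So in the setting of \cite{FN} the theorem takes the following form.

\begin{Corollary}
Let $G$ have two connected components. Then $\Hb(f)$ is cyclic, and it is zero if $f$ is split up to homotopy. If the homotopy classes of the two components are prescribed, then $\Hb(f)\cong\Z$ for all but finitely many homotopy classes of $f$. \hfill $\square$
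\end{Corollary}

Whether $\beta_{\varphi}(f)$ has finite order is a question of finite-dimensional linear algebra; see (\ref{star}). The next theorem shows that the finite ambiguity is real. Let $\Theta$ be the graph consisting of three edges joining two vertices.

\begin{Theorem}\label{exotic}
There is a spatial embedding $g$ of the disjoint union of three copies of $\Theta$ with the following properties, with respect to edge-homotopy.
\begin{enumerate}
\item There is an isomorphism from $\pi(g)$ to the reduced group of the trivial (planar) embedding which preserves the meridians of every edge. In particular $\Hb(g)=0$.
\item No split embedding is edge-homotopic to $g$.
\end{enumerate}
\end{Theorem}

By \cite{M} and \cite{F}, this cannot happen for link-homotopy or component-homotopy. We prove Proposition \ref{inv} in Section 3, Theorem \ref{main} in Sections 3--5, and Theorem \ref{exotic} in Section 6.

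\begin{Remark}
We do not determine the exceptional classes in general. We also do not know whether Theorem \ref{exotic} has a counterpart for vertex-homotopy.
\end{Remark}

\section{Invariance and string link presentations}

\begin{proof}[Proof of Proposition \ref{inv}]
Let $f_{+}$ and $f_{-}$ differ by a crossing change of related edges inside a ball. The complement of the two arcs in the ball is homotopy equivalent to a wedge of two circles. Attaching a $2$-cell along the commutator of the two meridians turns it into a torus. The resulting map from the four-punctured boundary sphere to the torus is determined by its effect on $H_{1}$, so it is the same for $f_{+}$ and $f_{-}$. Hence the two complements become the same space, up to homotopy, after this $2$-cell is attached. Both reduced groups are the same quotient of its fundamental group. The surfaces defining $\beta_{\varphi}$ can be chosen outside the ball, because the two arcs belong to one component of $G$.
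\end{proof}

The same proof applies to tangles in a ball. In that case the isomorphism commutes with the maps from the fundamental group of the punctured boundary.

Let $\Lambda$ be a finite set of interior points of a disk $\Delta$, with a reflexive symmetric relation $\sim$. Let $P$ be the group of string links in $\Delta\times[0,1]$ with strands indexed by $\Lambda$, modulo crossing changes of related strands. By \cite{HL}, $P$ is finitely generated and nilpotent, and its elements are represented by pure braids. In a product, the first factor is placed at the bottom.

Let $x_{h}$ $(h\in\Lambda)$ be standard generators of $\pi_{1}(\Delta-\Lambda)$. Let $F$ be the quotient in which conjugates of $x_{h}$ and $x_{k}$ commute whenever $h\sim k$. It is nilpotent of class at most $|\Lambda|$ \cite{M}, and the normal closure $M_{h}$ of $x_{h}$ is abelian. Expressing top meridians by bottom meridians gives the Artin action of $P$ on $F$. It sends each $x_{h}$ to a conjugate and fixes the boundary element $z=\prod_{h}x_{h}$.

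Pushing the point $h$ gives a homomorphism $p_{h}$ to $P$ from the free group on the $x_{k}$, $k\ne h$. Its image is the kernel of the deletion of the strand $h$. The element $p_{h}(u)$ acts trivially on $F/M_{h}$ and sends $x_{h}$ to $u^{-1}x_{h}u$.

\begin{Lemma}\label{push}
The element $p_{h}(u)$ depends only on the image of $u$ in $F/\prod_{k\sim h}M_{k}$.
\end{Lemma}

\begin{proof}
This is Milnor's argument. A conjugate of $x_{k}$ with $k\sim h$ is removed by a crossing change. A commutator of conjugates of $x_{k}$ and $x_{l}$ is inserted by a band sum with Borromean rings, that is, by a delta move on the strands $h,k,l$. This move is realized by two crossing changes between $k$ and $l$, which are permitted if $k\sim l$.
\end{proof}

Now subdivide each edge of $G$ at its midpoint, and let $\Lambda$ be the set of half-edges. Two half-edges are related if their edges are. Place the set $\Lambda_{i}$ of half-edges of $G_{i}$ in a subdisk $\Delta_{i}$, these subdisks being disjoint and arranged in a row. Then $z=z_{1}\cdots z_{m}$, where $z_{i}=\prod_{h\in\Lambda_{i}}x_{h}$.

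A {\it lower cluster} is the set of half-edges at a vertex of $G$, and an {\it upper cluster} is the pair of halves of an edge. For each cluster $C\subset\Lambda_{i}$ choose a disk $\Delta_{C}\subset\Delta_{i}$ with $\Delta_{C}\cap\Lambda=C$, so that disks of the same kind are disjoint. Let $r_{C}$ be a word in the $x_{h}$, $h\in\Lambda_{i}$, representing $\partial\Delta_{C}$. Let $R_{-}$ (resp. $R_{+}$) be the normal closure in $F$ of the $r_{C}$ of the lower (resp. upper) clusters.

Given a string link $\sigma$, cone off each lower cluster inside $\Delta_{C}\times[-1,0]$ and each upper cluster inside $\Delta_{C}\times[1,2]$. The result is a spatial embedding $\hat\sigma$ of $G$. Let $P_{0}\subset P$ consist of the string links contained in $\bigcup_{i}\Delta_{i}\times[0,1]$. Let $P_{1}$ be the normal subgroup of elements whose restriction to every $\Lambda_{i}$ is trivial.

\begin{Lemma}\label{present}
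There is $\sigma_{0}\in P_{0}$ such that $\hat\sigma_{0}$ is homotopic to $f_{0}$ and every class in ${\mathcal E}$ is represented by $\hat\sigma$ with $\sigma\in P_{1}\sigma_{0}$.
\end{Lemma}

\begin{proof}
The exterior of $\Delta\times[0,1]$ is a regular neighborhood of a tree which meets the graph exactly in the cone points. Any sequence of crossing changes can be performed away from this tree, which is carried along by the intervening isotopies. So the sequence is realized by crossing changes of the string link, on strands belonging to the same edges. Applied to each $G_{i}$, this shows that every embedding of $G_{i}$ is a closure, and gives $\sigma_{0}$. A representative of a class in ${\mathcal E}$ is obtained from $\hat\sigma_{0}$ by crossing changes between related edges or between different parts. These do not alter the restrictions to the $\Lambda_{i}$.
\end{proof}

\begin{Lemma}\label{hopf}
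Put $R=R_{-}\,\sigma(R_{+})$. Then $\pi(\hat\sigma)=F/R$, and $\Hb(\hat\sigma)$ is the kernel of $R/[R,F]\to H_{1}(F)$. Up to an overall sign, $\beta_{\varphi}(\hat\sigma)$ corresponds to
\begin{equation}\label{word}
\prod_{i}\bigl(\sigma(z_{i})z_{i}^{-1}\bigr)^{n_{i}}.
\end{equation}
As $\varphi$ varies, these classes exhaust $\Hb(\hat\sigma)$.
\end{Lemma}

\begin{proof}
Represent $\sigma$ by a braid. Up to homotopy, the complement of $\hat\sigma$ is obtained from $\Delta-\Lambda$ by attaching $2$-cells along the lower $r_{C}$ and the upper $\sigma(r_{C})$, and then one $3$-cell. This gives $\pi(\hat\sigma)=F/R$. By Hopf's formula, $H_{2}(F)$ is generated by the tori of the defining commutators of $F$. So the description of $\Hb$ follows from the exact sequence
\[
H_{2}(F)\to H_{2}(F/R)\to R/[R,F]\to H_{1}(F).
\]
The class of $\partial N(\hat\sigma(G_{i}))$ is the sum of the upper $2$-cells of $G_{i}$ minus the sum of its lower $2$-cells. Since $z_{i}$ is a product of conjugates of the $r_{C}$ of either kind in $\Lambda_{i}$, each taken once, we obtain (\ref{word}). Finally, a combination of relators dies in $H_{1}(F)$ exactly when the two clusters containing any given half-edge have opposite coefficients. Such coefficients come from a locally constant function.
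\end{proof}

Let $A$ (resp. $B$) be the subgroup of $P$ generated by the elements $p_{h}(u)$, where $u$ lies in the normal closure of $r_{C}$ for a lower (resp. upper) cluster $C$, and $h$ and $C$ belong to different parts. Both $A$ and $B$ lie in $P_{1}$.

\begin{Lemma}\label{moves}
\begin{enumerate}
\item The closures of $a\sigma b$ and $\sigma$ are homotopic for $a\in A$ and $b\in B$.
\item $A$ preserves $R_{-}$ and acts trivially on $R_{-}/[R_{-},F]$. The same holds for $B$ and $R_{+}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The curve $\partial\Delta_{C}$ bounds a disk passing around the cone point of $C$. So the loop $u$ is null-homotopic in the complement of the other half-edges, and self crossing changes of the strand $h$ remove it.

(2) It suffices to treat $A$. After a homeomorphism of the punctured disk, the lower clusters lie in round disks arranged in a row. Fix $h$ and a lower cluster $C$ not containing it, and put $N=[M_{h},R_{-}]=[M_{h},M_{h}R_{-}]$. The image of $p_{h}$ acts trivially on $F/M_{h}$, so it preserves $M_{h}R_{-}$ and $N$. Hence the words $u$ for which $p_{h}(u)$ acts trivially on $M_{h}R_{-}/N$ form a normal subgroup.

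Consider the standard push of $h$ around $\Delta_{C}$. By Artin's formulas, it conjugates $x_{h}$ and $r_{C}$ by words in these two elements. It conjugates the generators lying between them by a commutator of these elements, and fixes the remaining generators outside $C$. Modulo $N$ it therefore fixes $x_{h}$ and every lower $r_{C'}$. It also fixes their conjugates, since it changes a conjugating element only by an element of $M_{h}$. So the normal subgroup above contains $r_{C}$. As $N\subset[R_{-},F]$, the assertion follows.
\end{proof}

\section{Splitting over the rationals}

We use the Malcev correspondence for finitely generated nilpotent groups; see \cite[Chapter 6]{S}. The rational Lie algebra $\ff$ of $F$ is the free Lie algebra on $X_{h}=\log x_{h}$ modulo the monomials containing two related letters, where a repeated letter counts as such a pair. It embeds in the associative algebra defined in the same way. Looking at words beginning with $X_{h}$, we see that
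\begin{equation}\label{cent}
[X_{h},w]\neq 0\quad\text{if $w\ne0$ involves only letters unrelated to $h$.}
\end{equation}

The group $P$ acts on $\ff$ by unipotent automorphisms, and this action has finite kernel. Indeed, by induction on $|\Lambda|$ it suffices to consider the elements $p_{h}(u)$. If $p_{h}(u)$ fixes $X_{h}$, then by (\ref{cent}) the image of $u$ in the group of Lemma \ref{push} lies in the torsion subgroup, which is finite. So the Lie algebra $\fg$ of $P$ is an algebra of derivations of $\ff$. Let $\fg_{0},\fg_{1},\fa,\fb$ be the Lie algebras of $P_{0},P_{1},A,B$. Let $I_{\pm}$ be the ideals of $\ff$ corresponding to $R_{\pm}$, and put $Z_{i}=\log z_{i}\in I_{-}\cap I_{+}$. By Lemma \ref{hopf}, $\beta_{\varphi}(\hat\sigma)$ has finite order if and only if
\begin{equation}\label{star}
\sum_{i}n_{i}(\sigma Z_{i}-Z_{i})\in[\ff,\ I_{-}+\sigma I_{+}].
\end{equation}

For the rest of this section we extend scalars to an arbitrary commutative $\Q$-algebra $K$, without changing the notation. Our goal is the following.

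\begin{Proposition}\label{key}
Let $\sigma_{0}\in\exp\fg_{0}$ and $\tau\in\exp\fg_{1}$. If $\sigma=\tau\sigma_{0}$ satisfies {\rm (\ref{star})}, then $\sigma=a\sigma_{0}b$ for some $a\in\exp\fa$ and $b\in\exp\fb$.
\end{Proposition}

We first encode derivations by cyclic words. This device, and the change of generators which precedes it, are standard; see \cite{K}, \cite{HM}, \cite{AT}.

There are Lie series $W_{j}$ in variables $U_{1},\ldots,U_{q}$ with
\[
\log(e^{U_{1}}\cdots e^{U_{q}})=\sum_{j}e^{{\rm ad}\,W_{j}}U_{j}.
\]
They are found degree by degree, since every Lie element of degree at least two has the form $\sum_{j}[W_{j},U_{j}]$. Apply this first to each $z_{i}$ and then to $z=z_{1}\cdots z_{m}$. We obtain conjugates $Y_{h}$ of $X_{h}$ with $\sum_{h}Y_{h}=\log z$. Moreover, for each $i$ the subalgebras generated by $\{X_{h}\}_{h\in\Lambda_{i}}$ and by $\{Y_{h}\}_{h\in\Lambda_{i}}$ are conjugate. Since $X_{h}$ and $Y_{h}$ generate the same ideal, $\ff$ has the same presentation in the $Y_{h}$. We use these generators to grade $\ff$.

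Let ${\mathcal A}\supset\ff$ be the free associative algebra on the $Y_{h}$ modulo the words containing two related letters. Let ${\mathcal C}$ be its quotient by the span of all commutators, and write $|u|$ for the class of $u$. The non-zero cyclic words form a basis of ${\mathcal C}$.

Let $D\in\fg$. Then $DY_{h}=[Y_{h},w_{h}]$ for a unique $w_{h}$ involving only letters unrelated to $h$, and $\sum_{h}DY_{h}=0$. For $h\in S\subset\Lambda$, let $w_{h,S}$ be the component of $w_{h}$ with set of letters $S-\{h\}$. Then
\[
\sum_{h\in S}Y_{h}w_{h,S}=\sum_{h\in S}w_{h,S}Y_{h}.
\]
So the coefficient of a word in this element is invariant under rotation of the word. Hence $c_{S}(D)=|Y_{h}w_{h,S}|$ does not depend on $h\in S$. The linear map $c=\sum_{S}c_{S}:\fg\to{\mathcal C}$ is injective. If $D\in\fg_{1}$, then $c_{S}(D)=0$ whenever $S$ lies in a single $\Lambda_{i}$. Let $\fg^{k}$ consist of those $D$ with $c_{S}(D)=0$ for $|S|<k$. Equivalently, $D\ff\subset\ff_{\ge k}$. We have $\fg^{2}=\fg$, $[\fg,\fg^{k}]\subset\fg^{k+1}$, and $\fg^{k}=0$ for $k>|\Lambda|$.

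Fix $\sigma_{0}\in\exp\fg_{0}$, and put
\[
I_{0}=I_{-}+\sigma_{0}I_{+},\qquad \fb'=\sigma_{0}\fb\sigma_{0}^{-1}\subset\fg_{1}.
\]
The automorphism $\sigma_{0}$ fixes $Z_{i}$ and preserves the subalgebra generated by $\{X_{h}\}_{h\in\Lambda_{i}}$. So for each cluster $C\subset\Lambda_{i}$ there is a Lie polynomial $\rho_{C}$ in $\{Y_{h}\}_{h\in\Lambda_{i}}$ which is conjugate to $\log r_{C}$ if $C$ is lower, and to $\sigma_{0}\log r_{C}$ if $C$ is upper. The $\rho_{C}$ generate $I_{0}$. They are not homogeneous in general.

\begin{Lemma}\label{tangent}
Let $C\subset\Lambda_{i}$ be a cluster, and $w$ a Lie monomial containing a letter $Y_{h}$ with $h\notin\Lambda_{i}$. Then $|\rho_{C}w|\in c(\fa+\fb')$.
\end{Lemma}

\begin{proof}
Repeated use of $|p[q,r]|=|[p,q]r|$ gives $|\rho_{C}w|=|Y_{h}w'|$, with $w'$ in the ideal generated by $\rho_{C}$. Let ${\mathfrak m}$ be the abelian ideal generated by $X_{h}$. The derivation $\log p_{h}(u)$ has image in ${\mathfrak m}$ and sends $X_{h}$ to $[X_{h},\log u]$. On ${\mathfrak m}$, a derivation with image in ${\mathfrak m}$ commutes with inner automorphisms. Also $X_{h}$, $\sigma_{0}X_{h}$ and $Y_{h}$ are conjugate.

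Now take linear combinations of the $\log p_{h}(u)$ with $u$ in the normal closure of $r_{C}$, and conjugate them by $\sigma_{0}$ if $C$ is upper. By the preceding remarks, this gives $D$ in $\fa$ or $\fb'$ with $D\ff\subset{\mathfrak m}$ and $DY_{h}=[Y_{h},w']$. The first property says that $c_{S}(D)=0$ for $h\notin S$. Therefore $c(D)=|Y_{h}w'|$.
\end{proof}

The next lemma is the main step. It recovers a derivation from the left side of (\ref{star}), and at the same time converts relations into the moves of Lemma \ref{moves}. Write $n(h)=n_{i}$ for $h\in\Lambda_{i}$.

\begin{Lemma}\label{inverse}
There is a degree-preserving linear map $\Phi:{\mathcal A}\to{\mathcal C}$ such that
\begin{enumerate}
\item $\Phi\bigl(\sum_{h}n(h)DY_{h}\bigr)=c(D)$ for all $D\in\fg_{1}$,
\item $\Phi(I_{0})\subset c(\fa+\fb')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a word $u$ with first letter $Y_{h}$ and last letter $Y_{k}$, put $\delta(u)=n(h)-n(k)$. Let $\nu(u)$ be the number of places at which the cyclic word $|u|$ passes from one part to another. Define a linear map $\kappa$ by
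\[
\kappa(u)=\frac{|u|}{\delta(u)\nu(u)}\quad\text{if }\delta(u)\ne0,
\]
and $\kappa(u)=0$ for all other words, including the empty word.

The coefficient of $u$ in $\sum_{h}n(h)(Y_{h}w_{h}-w_{h}Y_{h})$ is $\delta(u)$ times the coefficient of $|u|$ in $c(D)$. Exactly $\nu(u)$ rotations of $u$ have $\delta\neq0$. If $D\in\fg_{1}$, every cyclic word in $c(D)$ has $\nu>0$. So $\kappa$ satisfies (1).

Next consider $u\rho_{C}u'$, where $u,u'$ are words and $C\subset\Lambda_{i}$. Every word in $\rho_{C}$ is non-empty and has all its letters in $\Lambda_{i}$. So $\delta$ and $\nu$ are constant on the words of $u\rho_{C}u'$, whatever their lengths. Thus $\kappa(u\rho_{C}u')$ is a multiple of $|\rho_{C}u'u|$, and it is zero unless $u'u$ has a letter outside $\Lambda_{i}$.

It remains to replace $u'u$ by a Lie element. By the Poincar\'e-Birkhoff-Witt theorem, the free associative algebra is the direct sum of the spans $S^{j}$ of $j$-th powers of Lie elements. This decomposition respects multidegrees, so it descends to ${\mathcal A}$. Let $e:{\mathcal A}\to S^{1}=\ff$ be the projection. The span of the commutators is $[\ff,{\mathcal A}]$, and $[\ff,S^{j}]\subset S^{j}$. Hence ${\mathcal C}=\bigoplus_{j}|S^{j}|$. Let $\Pi$ be the projection onto $|S^{2}|$. For $\rho,w\in\ff$, the element $(j+1)|\rho w^{j}|$ is the coefficient of $t$ in $|(w+t\rho)^{j+1}|$, so it lies in $|S^{j+1}|$. It follows that
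\[
\Pi|\rho v|=|\rho\, e(v)|\qquad(\rho\in\ff,\ v\in{\mathcal A}).
\]
In particular $\Pi$ fixes $c(\fg)$, so $\Phi=\Pi\kappa$ satisfies (1). Since $e(u'u)$ involves the same letters as $u'u$, Lemma \ref{tangent} gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Condition (\ref{star}) is preserved when $\sigma$ is replaced by $a\sigma b$ with $a\in\exp\fa$ and $b\in\exp\fb$. Indeed, Lemma \ref{moves} (2) gives $\fa I_{-}\subset[\ff,I_{-}]$ and $\fb I_{+}\subset[\ff,I_{+}]$. So $I_{-}+a\sigma bI_{+}=a(I_{-}+\sigma I_{+})$, and the assertion follows from
\[
a\sigma bZ_{i}-Z_{i}=a(\sigma Z_{i}-Z_{i})+a\sigma(bZ_{i}-Z_{i})+(aZ_{i}-Z_{i}).
\]

Suppose that $\tau=\exp D$ with $D\in\fg_{1}\cap\fg^{k}$ and $k\ge2$. Since $(\tau-1)\ff\subset\ff_{\ge k}$, the right side of (\ref{star}) lies in $I_{0}+\ff_{\ge k+1}$. The linear term of $Z_{i}$ is $\sum_{h\in\Lambda_{i}}Y_{h}$, so the left side is congruent to $\sum_{h}n(h)DY_{h}$ modulo $\ff_{\ge k+1}$. Applying $\Phi$, we find $\xi\in\fa$ and $\eta\in\fb'$ with
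\begin{equation}\label{step}
D\equiv\xi+\eta\pmod{\fg^{k+1}}.
\end{equation}
The elements $\xi$ and $\eta$ may have terms of low degree. However, their sum is central in $\fg/\fg^{k+1}$, so they commute there. Hence $\tau'=e^{-\xi}\tau e^{-\eta}$ lies in $\exp(\fg_{1}\cap\fg^{k+1})$. The element
\[
\tau'\sigma_{0}=e^{-\xi}\,\sigma\,(\sigma_{0}^{-1}e^{-\eta}\sigma_{0})
\]
lies in $(\exp\fa)\sigma(\exp\fb)$, so it again satisfies (\ref{star}). After at most $|\Lambda|$ steps we reach $\sigma_{0}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

A subset of a rational vector space has {\it bounded denominators} if it lies in a finitely generated additive subgroup. Let $\Gamma$ be a finitely generated nilpotent group. We use three standard facts about its image in its Malcev completion \cite{S}. The image is Zariski dense, and its logarithm has bounded denominators. Any subset of the completion whose logarithm has bounded denominators is covered by finitely many left cosets of the image, and by finitely many right cosets.

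\begin{proof}[Proof of Theorem \ref{main}]
(1) For $f_{0}$ the class in question is represented by spheres, so it dies in the homology of the group.

(2) Fix $\sigma_{0}$ as in Lemma \ref{present}. Let $\sigma=\tau\sigma_{0}$, with $\tau\in P_{1}$, be such that $\beta_{\varphi}(\hat\sigma)$ has finite order. Proposition \ref{key} with $K=\Q$ gives $\sigma=a\sigma_{0}b$ in $\exp\fg$. For each $k$, choose once and for all a linear map $D\mapsto(\xi,\eta)$ which solves (\ref{step}) whenever a solution exists. Then the proof of Proposition \ref{key} produces $\log a$ and $\log b$ as values of fixed polynomial functions of $\log\tau$. So they have bounded denominators as $\tau$ varies. Hence $a$ lies in one of finitely many cosets $Aa_{s}$, and $b$ lies in one of finitely many cosets $b_{t}B$. The elements $\sigma$ therefore lie in the finitely many double cosets $Aa_{s}\sigma_{0}b_{t}B$. Since $P\to\exp\fg$ has finite kernel, Lemma \ref{moves} (1) finishes the proof.

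(3) It is enough to choose the finite sets $\{a_{s}\}$ and $\{b_{t}\}$ independently of $\sigma_{0}$. List in a sequence all pairs $(\tau,\sigma_{0})\in P_{1}\times P_{0}$ for which the closure of $\tau\sigma_{0}$ has $\beta_{\varphi}=0$. Let $K$ be the $\Q$-algebra of rational sequences with bounded denominators. Our list defines a single pair $(\tau,\sigma_{0})$ over $K$. We claim that it satisfies (\ref{star}) over $K$.

For each term of the list, the element (\ref{word}) lies in $[R,F]$. Consider the series $[R,F]\supset[[R,F],F]\supset\cdots$. Its successive quotients are abelian and are generated by the left-normed commutators
\[
[r,x_{h_{1}},\ldots,x_{h_{q}}],\qquad 1\le q\le|\Lambda|,
\]
where $r$ is a lower $r_{C}$ or an upper $\sigma(r_{C})$. So (\ref{word}) is a product of integer powers of these commutators, in an order which is the same for all terms of the list. The sequences of exponents are elements of $K$. Taking logarithms proves the claim. Now Proposition \ref{key} gives $a$ and $b$ over $K$. This means that the logarithms of their terms have bounded denominators, as required.

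(4) By Lemma \ref{present} and Proposition \ref{key}, $f$ is homotopic to $\hat\sigma$ for a pure braid $\sigma$ whose image lies in $(\exp\fa)\sigma_{0}(\exp\fb)$. Let $v$ be the invariant, evaluated on closures of pure braids. It vanishes on a power of the augmentation ideal of the pure braid group. So it is a polynomial function on the Malcev completion of a nilpotent quotient $\tilde P$ of that group, and we may assume that $\tilde P$ maps onto $P$. Let $\tilde A,\tilde B\subset\tilde P$ be the preimages of $A,B$. By hypothesis and Lemma \ref{moves} (1), $v$ equals $v(f_{0})$ on $\tilde A\sigma_{0}\tilde B$. By Zariski density this remains true when $\tilde A$ and $\tilde B$ are replaced by their completions. The resulting double coset is the full preimage of $(\exp\fa)\sigma_{0}(\exp\fb)$, so it contains $\sigma$. Thus $v(f)=v(\hat\sigma)=v(f_{0})$.
\end{proof}

\section{A modulo two obstruction}

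In this section we prove Theorem \ref{exotic}. We take $\Lambda=\{1,1',2,2',3,3'\}$, in this order, and $\sim$ is equality. Then $P$ is the group of homotopy string links and $F$ is the reduced free group. The action of $P$ on $F$ is faithful \cite{HL}. The Magnus expansion $x_{h}\mapsto1+X_{h}$ embeds $F$ in the ring of integral non-commutative polynomials modulo words with a repeated letter, and it identifies the central subgroup $\gamma_{6}F$ with the multilinear Lie polynomials of degree six \cite{M}.

Put $z_{i}=x_{i}x_{i'}$. Let $Q_{i}$ be the commutator subgroup of the normal closure of $z_{i}$, and $Q=Q_{1}Q_{2}Q_{3}$. Let $t_{i}$ interchange $X_{i}$ and $X_{i'}$, and put $t=t_{1}t_{2}t_{3}$.

We now use a different closure. For a string link $\sigma$ and each $i$, join the bottom ends of the strands $i,i'$ at one vertex and their top ends at another. Connect these vertices by an edge $e_{i}$ running straight along the front of the cylinder. This gives an embedding $\theta(\sigma)$ of three copies of $\Theta$, and $\theta(1)$ is trivial. A meridian of $e_{i}$ is $z_{i}$. The group $\pi(\theta(\sigma))$ is the quotient of $F/Q$ by the three relators
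\[
\ell_{i}=\sigma(z_{i})z_{i}^{-1}.
\]

Let $A_{hk}$ be the standard generators of the pure braid group. Let $d_{h}:P\to P$ delete the strand $h$ and reinsert it trivially, so that it kills the generators involving $h$ and fixes the others. For $S\subset\Lambda$, put
\[
P_{S}=\{b\in P\mid d_{h}b=1\text{ for }h\in S,\ \ d_{h}b=b\text{ for }h\notin S\}.
\]
For $b\in P_{\Lambda}$, the longitude of the strand $h$ in $F/M_{h}$ dies when any other generator is killed. So its expansion is $1+\lambda_{h}$, where $\lambda_{h}$ is a multilinear Lie polynomial of degree five. The element $b(x_{h})x_{h}^{-1}\in\gamma_{6}F$ corresponds to $[X_{h},\lambda_{h}]$. Since $b$ fixes $z$, the argument of Section 4 shows that $c(b)=|X_{h}\lambda_{h}|$ is independent of $h$. It is additive in $b$. It is also invariant under reversal of words, because $\lambda_{h}$ is a Lie polynomial of odd degree.

The orbit of the cyclic word $|X_{1}X_{2}X_{3}X_{3'}X_{2'}X_{1'}|$ under $\langle t_{1},t_{2},t_{3}\rangle$ has eight elements, and reversal acts on it as $t$. So the sum of the eight corresponding coefficients of $c(b)$ is even. Define $\omega(b)\in\Z_{2}$ to be half of this sum, reduced modulo two.

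Our example is $g=\theta(b_{0})$, where
\[
b_{0}=p_{1}\bigl([x_{2},[x_{3},[[x_{1'},x_{2'}],x_{3'}]]]\bigr)\in P_{\Lambda}.
\]
We have $c(b_{0})=|J\cdot tJ|$, where
\[
J=[[X_{1},X_{2}],X_{3}]=X_{1}X_{2}X_{3}-X_{2}X_{1}X_{3}-X_{3}X_{1}X_{2}+X_{3}X_{2}X_{1}.
\]
The unprimed letters are cyclically consecutive in only two of the eight words, namely the given word and its reverse. Both have coefficient $1$. Hence
\begin{equation}\label{one}
\omega(b_{0})=1.
\end{equation}
Symmetric elements of this shape, and the device of halving, appear in the work of Levine \cite{L} and in the higher-order Sato-Levine invariants of Conant, Schneiderman and Teichner \cite{CST}.

To show that $\omega$ is an obstruction, let $U_{i}\subset F$ be generated by $z_{i}$ and the $x_{h}$ with $h\ne i,i'$, and put
\[
N_{i}=\{\sigma\in P\mid\sigma(u)\equiv u\bmod Q_{i}\text{ for all }u\in U_{i}\}.
\]
An element of $N_{i}$ maps the normal closure of $z_{i}$ into itself, and hence onto itself by the ascending chain condition. So it preserves $Q_{i}$, and $N_{i}$ is a subgroup. It contains $A_{ii'}$. Let ${\mathcal N}$ be the subgroup generated by $N_{1},N_{2},N_{3}$. An element of $N_{i}$ fixes every $z_{j}$ modulo $Q_{i}$, and so maps $Q_{j}$ into $Q_{j}Q_{i}$. It follows that
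\begin{equation}\label{ell}
\ell_{1},\ell_{2},\ell_{3}\in Q\qquad\text{for all }\sigma\in{\mathcal N}.
\end{equation}

\begin{Lemma}\label{markov}
If $\theta(\sigma)$ is edge-homotopic to $\theta(1)$, then $\sigma\in{\mathcal N}$.
\end{Lemma}

\begin{proof}
Add to the graph three arcs, called {\it legs}, from a new vertex to interior points of $e_{1},e_{2},e_{3}$. The legs and the $e_{i}$ form a tree $T$, all of whose vertices are trivalent in the enlarged graph. A {\it marking} of an embedding of the enlarged graph is an orientation-preserving identification of a regular neighborhood of $T$ with the standard one, respecting the edges. Two markings differ by twists about the edges of $T$. A marked embedding determines a string link in the exterior of $T$. With its obvious legs and marking, $\theta(\sigma)$ gives $\sigma$, and $\ell_{i}$ is a meridian of the $i$-th leg.

We claim that each of the following moves, which changes the string link $\sigma$ into $\sigma'$, preserves membership in ${\mathcal N}$.

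\smallskip
{\bf Move 1.} A self crossing change of a strand. Then $\sigma'=\sigma$.

\smallskip
{\bf Move 2.} A self crossing change of $e_{i}$. Slide the foot of the leg towards the top vertex, so that the move takes place on the lower half of $e_{i}$. Regard this half as lying in the cylinder. We obtain a tangle with one Y-shaped component, from which $\sigma$ is recovered by doubling the stem. Its reduced group is $F/Q_{i}$. The group of the bottom disk is $U_{i}$, and the group of the top disk is mapped in by $\sigma$. By the tangle version of Proposition \ref{inv}, there is an automorphism $\psi$ of $F/Q_{i}$ which fixes the image of $U_{i}$ pointwise and satisfies $\psi\sigma=\sigma'$ as maps $F\to F/Q_{i}$. Hence $\sigma'\sigma^{-1}\in N_{i}$.

\smallskip
{\bf Move 3.} A strand $h$ passes through the $i$-th leg. The other strands are unchanged, and the longitude of $h$ is multiplied by a conjugate of $\ell_{i}^{\pm1}$. If $\sigma\in{\mathcal N}$, then (\ref{ell}) shows that $\sigma'\sigma^{-1}$ is a product of elements $p_{h}(u)$, where $u$ is the image in $F/M_{h}$ of a commutator of two conjugates of some $z_{j}$. If $h\in\{j,j'\}$, then $u=1$. Otherwise, as in Lemma \ref{push}, $p_{h}(u)$ is obtained from the trivial string link by Move 1 and two self crossing changes of $e_{j}$. So it lies in $N_{j}$.

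\smallskip
Now carry the legs along an edge-homotopy from $\theta(\sigma)$ to $\theta(1)$. This uses only Moves 1 and 2. Then bring the legs into standard position by crossing changes involving them. A crossing change between a leg and $T$ can be slid along $T$, away from its center and across the vertices, and is thereby replaced by instances of Move 3. For a self crossing of a leg, we slide the arc nearer to the center along the other one.

We arrive at the standard embedding with some marking. For this embedding the meridian of each leg bounds a disk in the cylinder which misses the strands. So twists about the legs do not change the string link. Twists about the halves of $e_{i}$ contribute powers of $A_{ii'}$. The final string link thus lies in ${\mathcal N}$. As the moves are reversible, so does $\sigma$.
\end{proof}

\begin{Lemma}\label{vanish}
The homomorphism $\omega$ vanishes on ${\mathcal N}\cap P_{\Lambda}$.
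\end{Lemma}

\begin{proof}
We begin with three observations.

(a) {\it We have $d_{k}N_{i}\subset N_{i}$, and $d_{k}N_{i}=1$ if $k\in\{i,i'\}$.} Let $\varepsilon$ be the endomorphism of $F$ which kills $x_{k}$ and fixes the other generators. Artin's formulas give $(d_{k}\sigma)\varepsilon=\varepsilon\sigma$. If $k\notin\{i,i'\}$, then $\varepsilon Q_{i}\subset Q_{i}$. So for $\sigma\in N_{i}$, the element $d_{k}\sigma$ fixes modulo $Q_{i}$ the generators of $U_{i}$ other than $x_{k}$. It fixes $z$, and hence also fixes $x_{k}$ modulo $Q_{i}$. If $k\in\{i,i'\}$, then $\varepsilon Q_{i}=1$, and the same argument shows that $d_{k}\sigma$ fixes every generator of $F$.

(b) {\it If $S$ misses $\{i,i'\}$, then $P_{S}$ normalizes $N_{i}$.} The points $i$ and $i'$ are consecutive. So a generator $A_{hk}$ involving neither of them preserves $U_{i}$ and sends $z_{i}$ to a conjugate.

(c) {\it We have $[P_{S},P_{S'}]\subset P_{S\cup S'}$, and $[P_{S},P_{S'}]=1$ if $|S\cap S'|\ge2$.} The inclusion is immediate. If $h$ and $k$ are distinct elements of $S\cap S'$, both groups lie in the image under $p_{h}$ of the normal closure of $x_{k}$, which is abelian.

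Let ${\mathcal N}_{S}$ be the product of the subgroups $N_{i}\cap P_{S}$ of the abelian group $P_{S}$. These groups generate ${\mathcal N}$. Indeed, let $1\neq\sigma\in N_{i}$, and choose $S$ of least size such that $\sigma_{S}=(\prod_{h\notin S}d_{h})\sigma$ is non-trivial. By (a), $\sigma_{S}\in N_{i}\cap P_{S}$. Divide by $\sigma_{S}$ and continue, treating the sets $S$ in order of size.

Let $b\in N_{i}\cap P_{S}$ and $b'\in N_{j}\cap P_{S'}$ be elements which do not commute. By (a), $\{i,i'\}\subset S$ and $\{j,j'\}\subset S'$. By (c), $|S\cap S'|\le1$. So $i\ne j$, and either $S'$ misses $\{i,i'\}$ or $S$ misses $\{j,j'\}$. By (b), $[b,b']\in{\mathcal N}_{S\cup S'}$, and $S\cup S'$ is larger than both $S$ and $S'$. By commutator collection, every element of ${\mathcal N}$ is therefore a product $\prod_{S}b_{S}$ with $b_{S}\in{\mathcal N}_{S}$, ordered by the size of $S$. Suppose that this product lies in $P_{\Lambda}$. Applying $\prod_{h\notin S}d_{h}$ and using induction on $|S|$, we get $b_{S}=1$ for all $S\ne\Lambda$. Thus ${\mathcal N}\cap P_{\Lambda}={\mathcal N}_{\Lambda}$.

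It remains to treat $b\in N_{i}\cap P_{\Lambda}$. The Magnus expansion maps $Q_{i}$ into $1+{\mathcal J}^{2}$, where ${\mathcal J}$ is the two-sided ideal generated by $X_{i}+X_{i'}+X_{i}X_{i'}$. Since words with a repeated letter vanish, ${\mathcal J}^{2}$ is spanned by elements
\[
u(X_{i}vX_{i'}+X_{i'}vX_{i})u',
\]
which are fixed by $t_{i}$. For $h\neq i,i'$, it follows that $[X_{h},\lambda_{h}]$ is fixed by $t_{i}$. Hence so is $c(b)$. The eight coefficients defining $\omega(b)$ are then constant on the orbits of the group $\langle t_{i},t\rangle$ of order four. Their sum is divisible by four, and $\omega(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
(1) Let $L$ be a multilinear Lie monomial of degree six. In the corresponding group commutator, substitute $z_{j}$ for both $x_{j}$ and $x_{j'}$. The result lies in $Q_{j}$, and it corresponds to $L+t_{j}L$. So $t_{j}L\equiv-L$ modulo $Q$ for all $L\in\gamma_{6}F$, and therefore $tL\equiv-L$. Since $c(b_{0})$ is fixed by $t$, the longitudes of $b_{0}$ satisfy $\lambda_{i'}=t\lambda_{i}$. Consequently
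\[
\ell_{i}=[X_{i},\lambda_{i}]+[X_{i'},\lambda_{i'}]=(1+t)[X_{i},\lambda_{i}]\in Q.
\]
Thus $\pi(g)=F/Q=\pi(\theta(1))$, with the same meridians. The group $\Hb$ depends only on these data, and it is zero for $\theta(1)$ by Lemma \ref{hopf} and Theorem \ref{main} (1).

(2) The restriction of $g$ to one or two of its components is edge-homotopically trivial, because $b_{0}\in P_{\Lambda}$. So if $g$ were edge-homotopic to a split embedding, it would be edge-homotopic to $\theta(1)$. Lemmas \ref{markov} and \ref{vanish} would then give $\omega(b_{0})=0$, contrary to (\ref{one}).
\end{proof}

\begin{Remark}
\begin{enumerate}
\item The reduced group of a constituent link of $g$ is obtained from $\pi(g)$ by killing the meridians of the omitted edges. By Theorem \ref{exotic} (1) and \cite{M}, every constituent link of $g$ is link-homotopically trivial.
\item To obtain an example with two connected components, join $e_{2}$ to $e_{3}$ by the union of the two standard legs. The meridian $\ell_{2}$ of the new edge lies in $Q$. So the reduced group is unchanged, and the new spatial graph is still non-splittable up to edge-homotopy.
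\end{enumerate}
\end{Remark}

\end{document}
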